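\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{{\bf E}}

\begin{document}

\title[The HCM powers of a stable variable]{The hyperbolically completely monotone powers of a positive $\alpha$-stable variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which powers of a positive $\alpha$-stable variable have a hyperbolically completely monotone density in the remaining case $\alpha<1/3$. We prove that the associated Wright function has only real zeros, and that the optimal exponent is given by the smallest argument of its points of maximum modulus. We bound this exponent explicitly and find its exact behaviour at both ends of $]0,1/3[$.
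\end{abstract}
\maketitle

\section{Introduction}
The class of hyperbolically completely monotone (HCM) functions, due to L.~Bondesson \cite{bond}, allows one to read the infinite divisibility of a law on its density. Let $Z_\alpha$, $0<\alpha<1$, be the positive stable variable with Laplace transform $e^{-\lambda^\alpha}$. Bondesson conjectured that its density $g_\alpha$ is HCM for $\alpha\le1/2$. S.~Fourati \cite{F13} proved this for $\alpha\in]0,1/4]\cup[1/3,1/2]$, and P.~Bosch and T.~Simon \cite{BS16} for all $\alpha\le 1/2$.

It follows that $Z_\alpha^q$ has an HCM density when $\alpha\le1/2$ and $|q|\ge1$, and Bosch and Simon asked for the optimal exponent. Bosch \cite{bosch} had shown that the conditions $\alpha\le1/2$ and $|q|\ge\alpha/(1-\alpha)$ are necessary, and had conjectured that they are sufficient. This is true for $\alpha\in[1/3,1/2]$ by \cite{F13}, but Fourati \cite{F16} disproved it for $\alpha<1/3$ (see also \cite[Remark 9]{HSW} for $\alpha<1/5$). The optimal exponent in this range was left open, and the sufficient condition recorded in the recent paper \cite{wang} is still $|q|\ge1$.

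We determine this exponent by means of the Wright function
$$M_\alpha(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,\Gamma(1-\alpha-n\alpha)} .$$
Let $\alpha<1/3$. We show that all the zeros of $M_\alpha$ are real; for the large zeros this is due to Yu.~Luchko \cite{luchko}. We deduce that $\varphi\mapsto|M_\alpha(re^{i\varphi})|$ attains its maximum over $[0,\pi]$ at a single point $\varphi_\alpha(r)$, and that $Z_\alpha^q$ has an HCM density if and only if $|q|\ge q(\alpha)$, where
\begin{equation}\label{formula}
q(\alpha)=\frac{\alpha}{b(\alpha)},\qquad b(\alpha)=\frac1\pi\min_{r>0}\varphi_\alpha(r).
\end{equation}
We then prove that
\begin{equation}\label{bounds}
\max\Big(\frac23,\ 1-\alpha-\frac{\sqrt\alpha}{\pi}\Big)\le b(\alpha)\le 1-\frac1\pi\arcsin\sqrt{\frac{\alpha}{1-\alpha}} .
\end{equation}
In particular $|q|\ge3\alpha/2$ is sufficient, and
\begin{equation}\label{at0}
q(\alpha)=\alpha+\frac{\alpha^{3/2}}{\pi}+O(\alpha^2)\qquad(\alpha\downarrow0).
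\end{equation}
At the other end of the interval, we obtain
\begin{equation}\label{at13}
q(\alpha)-\frac{\alpha}{1-\alpha}\sim\frac{16}{27}\,\frac{(1-3\alpha)^2}{|\log(1-3\alpha)|^5}\qquad(\alpha\uparrow1/3).
\end{equation}

Sections 2 and 3 collect what we need on HCM functions and stable laws. In section 4 we recall Fourati's integral representation and estimate the function $\theta$ which appears in it. The zeros of $M_\alpha$ are located in section 5. Sections 6, 7 and 8 deal with (\ref{formula}), (\ref{bounds}) and (\ref{at13}), and section 9 gives the resulting classification.

\section{Hyperbolically completely monotone functions}
A positive function $H$ on $]0,+\infty[$ is HCM when, for each $u>0$, the product $H(uv)H(u/v)$ is completely monotone in $v+v^{-1}$. A generalized gamma convolution (GGC) is a limit in law of sums of independent gamma variables. The following facts come from \cite[Chapters 3, 5 and 6]{bond}, except (v), which is \cite[Theorem 1]{bond2}, and (vi), which is \cite[Theorem 4]{BS15}.

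\begin{prop}\label{facts}\ \par
(i) The HCM class contains $x^c$ for $c\in{\bf R}$ and $(x+a)^{-c}$ for $a,c\ge0$. It is stable under products, positive pointwise limits, and $H(x)\mapsto H(x^c)$ for $|c|\le1$.\par
(ii) $H$ is HCM if and only if $-xH'(x)/H(x)$ extends analytically to ${\bf C}\setminus]-\infty,0]$, with nonnegative imaginary part in the upper half plane.\par
(iii) A variable with an HCM density is a GGC. The GGC class is stable under limits in law, positive translations and dilations.\par
(iv) The Laplace transforms of GGC's are the HCM functions with $H(0+)=1$.\par
(v) A product of independent GGC's is a GGC.\par
(vi) If $\gamma_a$ is a standard gamma variable of shape $a>0$, then $\gamma_a^{-s}$ is a GGC for all $s>0$.
\end{prop}

Item (ii) restates Bondesson's canonical representation of $H$, whose logarithmic derivative is the Nevanlinna representation of $-xH'/H$. From (ii), and from (iv) and (v) respectively, we get the two parts of the next lemma.

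\begin{lemma}\label{crit}\ \par
(i) Let $H$ be entire and positive on $[0,+\infty[$, and let $0<b\le1$. Then $H(x^b)$ is HCM if and only if $H(z)\ne0$ and $\Im(-zH'(z)/H(z))\ge0$ for $0<\arg z<\pi b$.\par
(ii) If $H$ is HCM with $0<H(0+)<\infty$, and $Y>0$ is a GGC, then $\E[H(xY)]$ is HCM.
\end{lemma}

\section{Stable random variables}
Throughout the paper we put
$$\beta=\frac{\alpha}{1-\alpha},\qquad\delta=(1-\alpha)\alpha^{\beta},\qquad\omega=e^{2i\pi\alpha}.$$
It is classical (see \cite{zol}) that $M_\alpha$ is positive on $[0,+\infty[$, that it is the density of $Z_\alpha^{-\alpha}$, and that
\begin{equation}\label{mellin}
\int_0^\infty x^{s-1}M_\alpha(x)\,dx=\frac{\Gamma(s)}{\Gamma(1-\alpha+\alpha s)},\qquad s>0.
\end{equation}
Moreover $M_{1/3}(z)=3^{2/3}{\rm Ai}(3^{-1/3}z)$, where Ai is the Airy function.

The density of $Z_\alpha^{-\alpha/b}$ is $bx^{b-1}M_\alpha(x^b)$. For $\alpha\le1/2$ we define $b(\alpha)$ as the supremum of the $b>0$ such that $M_\alpha(x^b)$ is HCM. The results quoted in the introduction give $\alpha\le b(\alpha)\le1-\alpha$, with $b(\alpha)=1-\alpha$ on $[1/3,1/2]$. By Proposition \ref{facts} (i), for $q\neq0$,
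\begin{equation}\label{equiv}
Z_\alpha^q\ \text{has an HCM density}\iff|q|\ge\alpha/b(\alpha).
\end{equation}

We shall also use
$$F_\alpha(z)=\int_0^\infty e^{zy^\alpha-y}dy=\sum_{n\ge0}c_nz^n,\qquad c_n=\frac{\Gamma(1+n\alpha)}{n!}.$$
Both $F_\alpha$ and $M_\alpha$ are entire, of order at most $1/(1-\alpha)$. Comparing coefficients gives
\begin{equation}\label{MF}
2i\pi\alpha zM_\alpha(z)=F_\alpha(-e^{-i\pi\alpha}z)-F_\alpha(-e^{i\pi\alpha}z).
\end{equation}
With $p=1/\alpha$ one has
\begin{equation}\label{watson}
F_\alpha(-w)=\int_0^\infty ps^{p-1}e^{-s^p-ws}ds\sim\Gamma(1+p)w^{-p}
\end{equation}
as $w\to\infty$ on any ray with $|\arg w|<(1+\alpha)\pi/2$. Indeed one can rotate the path by any angle smaller than $\pi\alpha/2$ and apply Watson's lemma.

\section{The function $G_\alpha$ and its argument on the cut}
Following \cite{F13}, let $G_\alpha(x)=x^{-1/\alpha}g_\alpha(x^{-1/\beta})$, so that $G_\alpha(z)=\alpha z^{-\alpha}M_\alpha(z^{1-\alpha})$ on ${\bf C}\setminus]-\infty,0]$. From now on the variables $r$ and $t$ are linked by $r=t^{1-\alpha}$. By (\ref{MF}), the boundary value from above is
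\begin{equation}\label{cut}
G_\alpha(e^{i\pi}t)=\frac{F_\alpha(r)-F_\alpha(\bar\omega r)}{2i\pi t}=\frac1{\pi t}\sum_{n\ge1}c_nr^n\sin(\pi n\alpha)e^{-i\pi n\alpha}.
\end{equation}
For $t>0$ its imaginary part is negative. We write its argument as $-\pi\theta(t)$, with $0<\theta(t)<1$. Thus
\begin{equation}\label{cot}
\cot\pi\theta(t)=\frac{\Im F_\alpha(\omega r)}{F_\alpha(r)-\Re F_\alpha(\omega r)}.
\end{equation}

\begin{theorem}[Fourati \cite{F13,F16}]\label{rep}
One has $\theta(t)\to1/2$ as $t\to+\infty$, and there is $c>0$ such that, on ${\bf C}\setminus]-\infty,0]$,
$$G_\alpha(z)=ce^{-\delta z}\exp\int_0^\infty\Big[\frac1{z+u}-\frac1{1+u}\Big]\theta(u)\,du .$$
\end{theorem}

Put
$$P_\alpha(z)=-\frac{zM_\alpha'(z)}{M_\alpha(z)},\qquad Q_\alpha(z)=-\frac{zG_\alpha'(z)}{G_\alpha(z)}=\alpha+(1-\alpha)P_\alpha(z^{1-\alpha}).$$
On the cut, $\Im Q_\alpha(e^{i\pi}t)=\pi t\theta'(t)$. For $0<\tau<\pi$, differentiating the representation gives
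\begin{equation}\label{kernel}
\Im Q_\alpha(te^{i(\pi-\tau)})=\delta t\sin\tau-\int_0^\infty\theta(tv)K'(v)\,dv,\qquad K(v)=\frac{v\sin\tau}{1-2v\cos\tau+v^2}.
\end{equation}
The function $K$ increases on $[0,1]$ from $0$ to
$$K(1)=\frac{\sin\tau}{4\sin^2(\tau/2)}\le\frac1\tau,$$
and then decreases to $0$.

The next result is due to Fourati \cite{F16}. We include a short version of her subordination argument.

\begin{lemma}\label{strict}
If $\alpha<1/3$ then $b(\alpha)<1-\alpha$.
\end{lemma}
{\sl Proof.} Otherwise $G_\alpha$ is HCM, so that $\theta'\ge0$ and $\theta\le1/2$. By (\ref{cot}), $\Im F_\alpha(\omega r)\ge0$ for all $r>0$. For $\alpha<a<1$, (\ref{mellin}) gives $F_a(z)=\E[F_\alpha(zZ_{\alpha/a}^{-\alpha})]$ term by term, hence $\Im F_a(\omega r)\ge0$. Take $a$ slightly smaller than $1-2\alpha$. Then (\ref{watson}) applies to $F_a$ at $w=e^{-i\pi(1-2\alpha)}r$, and
$$r^{1/a}\Im F_a(\omega r)\to\Gamma(1+1/a)\sin\frac{\pi(1-2\alpha)}{a}<0,$$
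a contradiction.\qed

\begin{lemma}\label{theta}
For $\alpha<1/2$ and $t>0$, one has $0\le\theta(t)-\alpha\le\beta(\delta t+1+\alpha)$.
\end{lemma}
{\sl Proof.} Put $k=\tan\pi\alpha$ and $x=ry^\alpha\sin2\pi\alpha$. By (\ref{cut}), $\sin\pi(\theta(t)-\alpha)$ has the sign of
$$\Re\big[e^{-i\pi\alpha}(F_\alpha(r)-F_\alpha(\omega r))\big]=\cos\pi\alpha\int_0^\infty e^{ry^\alpha-y}\big[1-e^{-kx}(\cos x+k\sin x)\big]dy .$$
Since $\cos x+k\sin x\le1+kx\le e^{kx}$, we get $\theta(t)\ge\alpha$.

For the upper bound we use the inequality
\begin{equation}\label{trig}
\sin X\sin(\psi-X)\ge\frac{\sin\psi}{\psi}X(\psi-X),\qquad X\in{\bf R},\quad0<\psi<\pi .
\end{equation}
With $u=2X-\psi$, it says that the even function $f(u)=\cos u+u^2\sin\psi/(2\psi)$ is minimal at $\psi$. This holds on $[0,\pi]$ because $\sin u/u$ decreases there, and $f(u)\ge f(\pi)$ for $u\ge\pi$.

Let $m=rF_\alpha''(r)/F_\alpha'(r)$ and $\psi=\pi\alpha(1+m)$. If $\psi<\pi$, take $X=\pi n\alpha$ in (\ref{trig}), multiply by $c_nr^n$ and sum over $n$. The right hand side sums to zero, so $\sin(\psi-\pi\theta(t))\ge0$ by (\ref{cut}). Therefore $\theta(t)\le\alpha(1+m)$, and this is also true if $\psi\ge\pi$.

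Finally $m=\E[rY^\alpha]$, where $Y$ has density proportional to $y^\alpha e^{ry^\alpha-y}$. An integration by parts gives $\E[Y]=1+\alpha+\alpha m$. As $\max_y(ry^\alpha-y)=\delta t$, we obtain $(1-\alpha)m\le\delta t+1+\alpha$.\qed

\section{The zeros of $M_\alpha$ are real for $\alpha<1/3$}
An integration by parts in (\ref{watson}) shows that $F_\alpha(z)=1+z\Phi(z)$, where
$$\Phi(z)=\int_0^\infty e^{zs-s^{1/\alpha}}ds .$$
We first find a zero-free sector for $\Phi$, using the classical positivity of the sine transform of a decreasing function. We then argue as in the Hermite--Biehler theorem.

\begin{lemma}\label{Phi}
If $\alpha<1/3$, then $|\Phi|$ is bounded below by a positive constant on the sector $|\arg z|\le\pi\alpha$.
\end{lemma}
{\sl Proof.} The function $s^{1/\alpha}-s+\delta$ is convex on $[0,+\infty[$, with a nondegenerate interior minimum equal to $0$. Let $\ell(v)$ be the length of the interval on which it is at most $v$. Then $\ell$ is increasing and concave, and $\ell(v)\sim c\sqrt v$ at $0$ for some $c>0$. For $\lambda>0$, and hence for $\Re\lambda>0$,
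$$\Phi(\lambda^{1-\alpha})=\lambda^\alpha\int_0^\infty e^{\lambda(s-s^{1/\alpha})}ds=\lambda^\alpha e^{\delta\lambda}\int_0^\infty e^{-\lambda v}\ell'(v)\,dv .$$
If $x,y>0$, then $e^{-xv}\ell'(v)$ is positive and strictly decreasing, so that
$$\int_0^\infty e^{-xv}\ell'(v)\sin(yv)\,dv>0 .$$
Thus $\Phi(\lambda^{1-\alpha})\ne0$ for $\Re\lambda>0$. Our sector corresponds to $|\arg\lambda|\le\pi\beta$, and $\beta<1/2$. There $\Phi(\lambda^{1-\alpha})\sim c'\lambda^{\alpha-1/2}e^{\delta\lambda}$ tends uniformly to infinity with $\lambda$. Since $\Phi(0)>0$, the lemma follows.\qed

\begin{theorem}\label{zeros}
If $\alpha<1/3$, all the zeros of $M_\alpha$ are real and negative.
\end{theorem}
{\sl Proof.} By Theorem \ref{rep} there is no zero with $|\arg z|<\pi(1-\alpha)$. By conjugation it remains to show that $M_\alpha(-w)\ne0$ for $0<\arg w\le\pi\alpha$. Formula (\ref{MF}) reads
$$2i\pi\alpha M_\alpha(-w)=e^{i\pi\alpha}\Phi(e^{i\pi\alpha}w)-e^{-i\pi\alpha}\Phi(e^{-i\pi\alpha}w).$$
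By Lemma \ref{Phi}, the quotient $W(w)=\Phi(e^{i\pi\alpha}w)/\Phi(e^{-i\pi\alpha}w)$ is analytic on the closed sector $0\le\arg w\le\pi\alpha$, where its order is at most $1/(1-\alpha)<1/\alpha$. On the positive axis $|W|=1$. On the other boundary ray $|W(re^{i\pi\alpha})|=|\Phi(\omega r)|/\Phi(r)<1$. The Phragm\'en--Lindel\"of theorem and the maximum principle give $|W(w)|<1$ for $0<\arg w\le\pi\alpha$, and the result follows.\qed

\section{The critical angle}
Let $\alpha<1/3$. Since $M_\alpha$ has order less than $2$, Theorem \ref{zeros} and Hadamard's theorem yield
$$M_\alpha(z)=M_\alpha(0)e^{-hz}\prod_n\Big(1+\frac z{a_n}\Big)e^{-z/a_n},\qquad a_n>0.$$
The first Taylor coefficients give $h=\Gamma(1-\alpha)/\Gamma(1-2\alpha)\in]0,1[$ and
\begin{equation}\label{sigma}
\sigma:=\sum_na_n^{-2}=h^2-\frac{\Gamma(1-\alpha)}{\Gamma(1-3\alpha)}=h^2\Big[1-\prod_{j\ge1}\Big(1-\frac{\alpha^2}{(j-2\alpha)^2}\Big)\Big]>0 .
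\end{equation}
For $z=re^{i\varphi}$ with $0<\varphi<\pi$, we obtain
\begin{equation}\label{D}
\frac{\partial}{\partial\varphi}\log|M_\alpha(z)|=\Im P_\alpha(z)=r\sin\varphi\,\Big[h-\sum_n\Big(\frac{a_n}{|z+a_n|^2}-\frac1{a_n}\Big)\Big].
\end{equation}
The bracket is positive at $\varphi=0$ and strictly decreasing in $\varphi$. Therefore $|M_\alpha(re^{i\varphi})|$ attains its maximum over $[0,\pi]$ at a unique point $\varphi_\alpha(r)$, and, for $0<\varphi<\pi$,
\begin{equation}\label{sign}
\Im P_\alpha(re^{i\varphi})\ge0\iff\varphi\le\varphi_\alpha(r).
\end{equation}
By uniqueness, $\varphi_\alpha(r)$ is continuous in $(\alpha,r)$.

\begin{lemma}\label{ends}
Let $\epsilon,\tau\in]0,\pi[$.\par
(i) If $r\le4(h/\sigma)\sin^2(\epsilon/2)$, then $\varphi_\alpha(r)\ge\pi-\epsilon$.\par
(ii) If $4\delta t\sin^2(\tau/2)\ge1$, then $\varphi_\alpha(r)\ge(1-\alpha)(\pi-\tau)$.
\end{lemma}
{\sl Proof.} For $z=re^{i(\pi-\epsilon)}$ and $y=2\cos\epsilon-r/a_n$, one has
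$$\frac{a_n}{|z+a_n|^2}-\frac1{a_n}=\frac r{a_n^2}\,\frac{y}{1-2y\cos\epsilon+y^2}\le\frac{r}{4a_n^2\sin^2(\epsilon/2)},$$
and (i) follows from (\ref{D}). Since $0<\theta<1$, the integral in (\ref{kernel}) is at most $K(1)$, which gives (ii).\qed

\begin{prop}\label{angle}
For $\alpha<1/3$ one has $\pi b(\alpha)=\min_{r>0}\varphi_\alpha(r)$. The function $b$ is continuous on $]0,1/3[$.
\end{prop}
{\sl Proof.} Let $b\le1$. By Lemma \ref{crit} (i), Theorem \ref{zeros} and (\ref{sign}), $M_\alpha(x^b)$ is HCM if and only if $\pi b\le\varphi_\alpha(r)$ for all $r$. Hence $\pi b(\alpha)=\inf\varphi_\alpha$, and $b$ is upper semicontinuous. By Lemma \ref{strict}, $1-\alpha-b(\alpha)$ is then locally bounded away from $0$. Lemma \ref{ends} shows that, locally in $\alpha$, the infimum can be taken over a fixed compact subset of $]0,+\infty[$. So it is attained, and it is continuous in $\alpha$.\qed

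\section{Explicit bounds}
We prove the three inequalities contained in (\ref{bounds}), for $\alpha<1/3$. The first two rest on Lemma \ref{crit} (ii). This use of Bondesson's product theorem goes back to \cite{BS16} and \cite{F16}, and the beta product below is a biased version of the one in \cite[Section 3.2]{BS16}.

\begin{prop}\label{b1}
One has $\pi(1-b(\alpha))\ge\arcsin\sqrt\beta$.
\end{prop}
{\sl Proof.} By (\ref{mellin}), the Mellin transform of $\E[M_\alpha(x\gamma_{2-\alpha}^{-\alpha})]$ is proportional to $(1-\alpha+\alpha s)\Gamma(s)$. This function is thus a positive multiple of $H(x)=(1+\beta x)e^{-x}$. Let $b=b(\alpha)$. Lemma \ref{crit} (ii) with $Y=\gamma_{2-\alpha}^{-\alpha/b}$ shows that $H(x^b)$ is HCM. But
$$\Im\Big(-\frac{zH'(z)}{H(z)}\Big)=\Big(1-\frac{1/\beta}{|z+1/\beta|^2}\Big)\Im z .$$
Hence the sector $0<\arg z<\pi b$ does not meet the open disc with centre $-1/\beta$ and radius $1/\sqrt\beta$, which is the claim.\qed

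\begin{prop}\label{b2}
One has $b(\alpha)\ge2/3$.
\end{prop}
{\sl Proof.} Let $B_{a,c}$ be a beta variable with $a\ge1/2$. The density of $B_{a,c}^{-1/2}-1$ is proportional to $x^{c-1}(x+2)^{c-1}(x+1)^{1-2a-2c}$, which is HCM if $c\le1$. Since $B_{a,c+c'}$ has the law of the independent product $B_{a,c}B_{a+c,c'}$, the variable $B_{a,c}^{-1/2}$ is a GGC for all $c>0$.

Put $\kappa=3\alpha$ and, with independent factors,
$$V_N=\kappa^{-1}N^{1-\kappa}\prod_{n=0}^{N-1}B_{\frac23+\frac n\kappa,\,\frac1\kappa-1}.$$
The moments telescope. For $\Re s>-2/3$, up to a factor independent of $s$, $\E[V_N^s]$ equals
$$(\kappa^{-1}N^{1-\kappa})^s\,\frac{\Gamma(2/3+s)\,\Gamma(N-\alpha+\kappa s)}{\Gamma(1-\alpha+\kappa s)\,\Gamma(N/\kappa-1/3+s)}.$$
By Stirling's formula, $V_N$ converges in law to a variable $V>0$ with $\E[V^s]$ proportional to $\Gamma(2/3+s)/\Gamma(1-\alpha+\kappa s)$. By Proposition \ref{facts}, $V^{-1/2}$ is a GGC. By (\ref{mellin}), $M_\alpha(x)$ is proportional to $\E[M_{1/3}(xV^{-1/3})]$. Since $M_{1/3}(x^{2/3})$ is HCM \cite{F13}, Lemma \ref{crit} (ii) with $Y=V^{-1/2}$ shows that $M_\alpha(x^{2/3})$ is HCM.\qed

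\begin{prop}\label{b3}
One has $b(\alpha)\ge1-\alpha-\sqrt\alpha/\pi$.
\end{prop}
{\sl Proof.} For $\alpha>1/5$ this follows from Proposition \ref{b2}. Let $\alpha\le1/5$ and
$$\epsilon=\pi\alpha+\sqrt\alpha<1.08,\qquad\tau=\frac{\sqrt\alpha}{1-\alpha}<0.56 .$$
We must show that $\varphi_\alpha(r)\ge\pi-\epsilon=(1-\alpha)(\pi-\tau)$ for all $r$. The inequality $4\sin^2(x/2)\ge x^2(1-x^2/12)$ gives
\begin{equation}\label{sines}
4\sin^2(\epsilon/2)\ge0.9\,\epsilon^2\ge3.6\,\pi\alpha^{3/2},\qquad4\sin^2(\tau/2)\ge(1-\alpha)\tau^2=\beta .
\end{equation}
By (\ref{sigma}), $\sigma/h\le\alpha^2\sum_{j\ge1}(j-2/5)^{-2}\le4\alpha^2$. Thus Lemma \ref{ends} (i) settles the case $r\le5/(2\sqrt\alpha)$.

Suppose now that $r\ge5/(2\sqrt\alpha)$. Since $\alpha|\log\alpha|\le1/e$, we have $\alpha^{\beta/2}\ge3/4$, and
$$\delta t=(1-\alpha)r(\alpha r)^\beta\ge(1-\alpha)r\alpha^{\beta/2}\ge\frac3{2\sqrt\alpha}.$$
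Moreover
$$I:=\int_0^1K(v)\,dv=\frac{\pi-\tau}2\cos\tau+\sin\tau\,\log\Big(2\sin\frac\tau2\Big)\ge1.08-\frac1e>\frac23 .$$
Hence $(1+\alpha)K(1)\le1/\sqrt\alpha\le\delta tI$. Now $\int_0^\infty K'=0$ and $K'\le0$ on $[1,+\infty[$, so Lemma \ref{theta} gives
\begin{align*}
\int_0^\infty\theta(tv)K'(v)\,dv&\le\beta\int_0^1(\delta tv+1+\alpha)K'(v)\,dv\\
&=\beta\big[\delta t(K(1)-I)+(1+\alpha)K(1)\big]\le\beta\delta tK(1).
\end{align*}
By (\ref{sines}) this is at most $\delta t\sin\tau$. We conclude with (\ref{kernel}) and (\ref{sign}).\qed

\section{Behaviour near $\alpha=1/3$}
In this section $p=1/\alpha=3+\eta$, with $\eta\ge0$ small, and the constants in $O(\cdot)$ do not depend on $\eta$. We use the variable $x=\delta t$, so that $r=(x/\delta)^{1-\alpha}$, and we put $\Theta(x)=\pi\theta(x/\delta)$. For $\eta>0$ let
$$L=\log\frac1\eta,\qquad\mu=\frac{32\pi}{243}\,\frac{\eta^2}{L^5}.$$
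We first dispose of bounded values of $x$.

\begin{lemma}\label{compact}
Let $X>0$. If $\eta$ and $\tau\ge0$ are small enough, then $\Im Q_\alpha(e^{i(\pi-\tau)}x/\delta)>0$ for $0<x\le X$. In particular $\Theta'>0$ on $]0,X]$.
\end{lemma}
{\sl Proof.} For $\alpha=1/3$, (\ref{MF}) gives $\Im F_\alpha(\omega r)=\frac\pi3rM_{1/3}(r)$, so that
$$\cot\pi\theta=\frac{\pi M_{1/3}(r)}{3\sum_{n\ge1}c_n(1-\cos(2\pi n/3))r^{n-1}}.$$
Since ${\rm Ai}>0$ and ${\rm Ai}'<0$ on $[0,+\infty[$, we have $d\theta/dr>0$ for all $r\ge0$. For any $R$, the function $r^{-1}\Im P_\alpha(re^{i\varphi})$ is continuous in $(\alpha,r,\varphi)$ near the compact set $\{1/3\}\times[0,R]\times\{2\pi/3\}$. On this set it equals $\pi\,d\theta/dr$, so it is positive in a neighbourhood.\qed

\medskip
For large $x$ we work in $\Sigma=\{|x|\ge2,\ |\arg x|\le\pi/12\}$, with the analytic functions
$$A(x)=F_\alpha(r),\qquad C^\pm(x)=F_\alpha(\omega^{\pm1}r),\qquad J_\eta=\frac{C^+-C^-}{2i}.$$
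Here $C^\pm=F_\alpha(-w_\pm)$, where $w_\pm=e^{\mp i\pi(1-2\alpha)}r$ stays in a fixed closed subsector of the right half plane. In particular $|C^\pm|\le1$. Laplace's method gives, in $\Sigma$,
\begin{equation}\label{A}
A(x)=t\int_0^\infty e^{t(y^\alpha-y)}dy=\frac{\sqrt{2\pi\alpha x}}{1-\alpha}\,e^x\,\big(1+O(|x|^{-1})\big).
\end{equation}
By Cauchy's formula, estimates in $\Sigma$ can be differentiated in smaller sectors.

\begin{lemma}\label{slope}
As $\eta\downarrow0$ one has $\inf\Theta'\sim-\mu$, and there are points $x_\eta\to+\infty$ such that $\Theta'(x_\eta)\sim-\mu$.
\end{lemma}
{\sl Proof.} For $\Re w>0$ write $F_\alpha(-w)=\Gamma(1+p)w^{-p}+T(p,w)$, where
$$T(p,w)=\int_0^\infty ps^{p-1}(e^{-s^p}-1)e^{-ws}ds .$$
At $w=w_\pm$, differentiation under the integral shows that $\partial_pT=O(|w|^{-2p}\log|x|)$ and $\partial_wT=O(|w|^{-2p-1})$. For fixed $x\in\Sigma$ we also have $\partial_\eta w_\pm=O(|w_\pm|\log|x|)$, and $|w_\pm|^{-2p}=O(|x|^{-4})$. The derivative of $T(p,w_\pm)$ with respect to $\eta$ is therefore $O(|x|^{-3})$. The terms $\Gamma(1+p)w_\pm^{-p}$ contribute $-\Gamma(1+p)\sin(\pi\eta)r^{-p}$ to $J_\eta$, and this vanishes at $\eta=0$. Hence
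\begin{equation}\label{J}
J_\eta(x)=J_0(x)-\Gamma(4+\eta)\sin(\pi\eta)(\delta/x)^{2+\eta}+O(\eta|x|^{-3}).
\end{equation}
Since $\delta^2=4/27$ at $\eta=0$, the coefficient of $x^{-2-\eta}$ is $-\frac{8\pi}9\eta(1+O(\eta))$. Moreover, with $x=\frac23y^{3/2}$,
\begin{equation}\label{J0}
J_0(x)=\pi y\,{\rm Ai}(y)=\sqrt{3\pi x/8}\;e^{-x}\big(1+O(|x|^{-1})\big).
\end{equation}

Now let $x$ be real and large, and put $U=A-(C^++C^-)/2$. This function satisfies the same estimate (\ref{A}) as $A$, and $U'/U=1+O(1/x)$. By (\ref{cot}),
$$\Theta'=\frac{U}{U^2+J_\eta^2}\Big(J_\eta\frac{U'}U-J_\eta'\Big).$$
We have $J_0'=-J_0(1+O(1/x))$ and $(J_\eta-J_0)'=O(\eta x^{-3})$. Inserting (\ref{A}), (\ref{J}) and (\ref{J0}) we find
\begin{equation}\label{two}
\Theta'(x)=(1+e_1)e^{-2x}-(1+e_2)\,k\eta\,x^{-5/2-\eta}e^{-x},\qquad k=\frac{8\pi}9\sqrt{\frac2{3\pi}},
\end{equation}
where $e_1$ and $e_2$ are $O(\eta+x^{-1/2})$. Note that $\mu=k^2\eta^2L^{-5}/4$.

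By Lemma \ref{compact}, the points where $\Theta'<0$ tend uniformly to infinity as $\eta\downarrow0$. For small $\eta$, (\ref{two}) then forces $e^{-x}\le\eta$ at these points, that is $x\ge L$. Consequently they satisfy
$$-\Theta'(x)\le(1+o(1))k\eta L^{-5/2}e^{-x}-(1-o(1))e^{-2x}\le(1+o(1))\mu .$$
Conversely, define $x_\eta$ by $e^{-x_\eta}=k\eta L^{-5/2}/2$. Then $x_\eta\sim L$ and $x_\eta^{-\eta}\to1$, so (\ref{two}) gives $\Theta'(x_\eta)\sim-\mu$.\qed

\begin{prop}\label{transition}
Write $\pi b(\alpha)=(1-\alpha)(\pi-\tau_\alpha)$. Then $\tau_\alpha\sim\mu$ as $\alpha\uparrow1/3$.
\end{prop}
{\sl Proof.} By (\ref{cut}), $Q_\alpha(e^{i\pi}x/\delta)$ continues analytically to the large $x$ of a sector around the positive axis, where by (\ref{A}) it equals
$$1-x\,\frac{(A-C^-)'(x)}{(A-C^-)(x)}=-x+O(1).$$
In a smaller sector the remainder has derivative $O(1/|x|)$. Integrating along an arc of circle, we get for large real $x$ and small $\tau>0$
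$$x^{-1}\Im Q_\alpha(e^{i(\pi-\tau)}x/\delta)=\Theta'(x)+\big(1+O(1/x)\big)\sin\tau .$$
Fix $\epsilon\in]0,1[$ and let $\eta$ be small. If $\tau=(1-\epsilon)\mu$, this is negative at $x_\eta$ by Lemma \ref{slope}. If $\tau=(1+\epsilon)\mu$, the same lemma shows that it is positive for $x\ge X$, where $X$ depends only on $\epsilon$. The left hand side is also positive for $x\le X$, by Lemma \ref{compact}. By (\ref{sign}) and Proposition \ref{angle}, $(1-\epsilon)\mu\le\tau_\alpha\le(1+\epsilon)\mu$.\qed

\section{The HCM property of the powers of a stable variable}

\begin{theorem}
Let $0<\alpha<1$ and $q\ne0$. The density of $Z_\alpha^q$ is HCM if and only if $\alpha\le1/2$ and $|q|\ge q(\alpha)$, where
$$q(\alpha)=\frac{\pi\alpha}{\min_{r>0}\varphi_\alpha(r)}\quad\text{for }\alpha<\frac13,\qquad q(\alpha)=\frac\alpha{1-\alpha}\quad\text{for }\frac13\le\alpha\le\frac12 .$$
The function $q$ is continuous on $]0,1/2]$. On $]0,1/3[$ one has $\alpha/(1-\alpha)<q(\alpha)\le3\alpha/2$, and (\ref{bounds}), (\ref{at0}) and (\ref{at13}) hold.
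\end{theorem}
{\sl Proof.} The case $\alpha\ge1/3$ is contained in \cite{bosch} and \cite{F13}. For $\alpha<1/3$ the equivalence follows from (\ref{equiv}) and Proposition \ref{angle}. The inequalities are Lemma \ref{strict} and Propositions \ref{b1}, \ref{b2} and \ref{b3}. They imply the continuity at $1/3$, the only point not already covered. They also give $b(\alpha)=1-\sqrt\alpha/\pi+O(\alpha)$, whence (\ref{at0}). Finally $q(\alpha)=\beta/(1-\tau_\alpha/\pi)$, so that $q(\alpha)-\beta\sim\mu/(2\pi)$ by Proposition \ref{transition}. Since $\eta\sim3(1-3\alpha)$, this is (\ref{at13}).\qed

\begin{remark}
By continuity at $1/3$, the constant in $q(\alpha)\le3\alpha/2$ is optimal. Formula (\ref{formula}) is variational, and we have no closed form for the minimum. The logarithm in (\ref{at13}) shows that $q$ is not an algebraic function on $]0,1/3[$, and that this branch has no analytic continuation through $1/3$.
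\end{remark}

\end{document}
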